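\documentclass[reqno,oneside,10pt]{amsart}

\usepackage{tikz}
\usepackage{mathptmx}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{setspace,geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Def}{Definition}

\newcommand{\tl}[1]{\mathsf{TL}_{#1}(\Sigma)}
\newcommand{\ctl}{\mathsf{TL}(\Sigma)}
\newcommand{\Sk}{\mathsf S}
\newcommand{\Lay}[1]{\mathsf Q_{#1}}
\newcommand{\Id}[1]{\mathsf I_{#1}}
\newcommand{\QT}{\mathsf T}
\newcommand{\W}{\mathsf W}
\newcommand{\V}{\mathsf V}
\newcommand{\Ori}{\mathcal O}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}

\title[The Temperley-Lieb category of a closed surface]{On the Temperley-Lieb category of a closed surface\\ and the gluing of skein modules}
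\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When a $3$-manifold is cut along a closed surface $\Sigma$, the Kauffman bracket skein modules of the two pieces are modules over the skein algebra of $\Sigma$. At a generic parameter $A$, their tensor product is known to recover the skein module of the manifold if $\Sigma$ is a sphere, a torus or a Heegaard surface. The article decides what happens for an arbitrary separating surface of genus $g$.

The answer is read off the Temperley-Lieb category of $\Sigma$, filtered by the number of through lines. Over any commutative ring, the layer with $k\geq 2$ through lines is shown to be the quantum torus on $H_1(\Sigma)$, reduced modulo $A^{2(k+2-2g)}-1$. For generic $A$ and $g\geq2$, exactly one of these layers survives, that with $k=2g-2$. It follows that the skein algebra suffices for gluing if and only if $g\leq1$, and that the algebra with $n$ marked points, $n$ even, suffices if and only if $n\geq 2g-2$. The cokernel of the naive gluing map is expressed as a tensor product over the quantum torus. Examples where it is non-zero are given in every genus $g\geq 2$.
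\end{abstract}

\maketitle

\tableofcontents

\onehalfspacing

\section{Introduction}\label{sec:intro}

The Kauffman bracket skein module $\Sk(M)$, introduced by Przytycki \cite{Prz91} and Turaev \cite{Turaev}, carries the Jones polynomial over to links in an arbitrary oriented $3$-manifold $M$. Its definition by generators and relations is short but hard to compute with, and one usually proceeds by cutting $M$ into simpler pieces. This article determines how much information has to be kept on the cutting surface.

Suppose that a closed connected surface $\Sigma$ separates $M$ into $M_1$ and $M_2$. Links in a collar of $\Sigma$ form the skein algebra $\Sk(\Sigma)$, and they can be pushed into either piece. The union of links therefore defines a map
\begin{equation}\label{eq:naive}
\gamma_0:\ \Sk(M_2)\otimes_{\Sk(\Sigma)}\Sk(M_1)\longrightarrow \Sk(M).
\end{equation}
It is an isomorphism if $M_1$ and $M_2$ are handlebodies (see \cite{McLendon,GJS}), in which case every link can be moved off $\Sigma$ by an isotopy. In general there is no such isotopy. Skein relations may nevertheless do the job, at least when the parameter $A$ is generic. Przytycki \cite{Prz00} proved that they do if $\Sigma$ is a sphere, and the work of Gunningham, Jordan and Vazirani \cite{GJV} gives the same conclusion for the torus. It is natural to ask whether \eqref{eq:naive} remains an isomorphism in higher genus and, if not, what must replace it.

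A gluing formula valid for all surfaces does exist \cite{Walker,GJS}. It trades the algebra $\Sk(\Sigma)$ for a category $\ctl$, whose objects are the integers $n\geq0$ and whose morphisms are tangles in $\Sigma\times[0,1]$. The price is that links meeting $\Sigma$ in arbitrarily many points must be retained. For the disc and the annulus, $\ctl$ is the regular and the affine Temperley-Lieb category. Graham and Lehrer \cite{GL} analysed these two through the filtration by the number of through lines. Its $k$-th \emph{layer} $\Lay k$ is the algebra $\tl k=\End(k)$ modulo the morphisms that factor through fewer points. For $k\geq 1$ it is the ground ring in the regular case and a ring of Laurent polynomials in the affine one. To our knowledge, the layers have not been described for closed surfaces of genus at least two.

The main result, theorem \ref{thm:main}, computes $\Lay k$ for all $k\geq2$, all compact oriented surfaces and all commutative rings $R$. If $\Sigma$ is closed of genus $g$, it reads
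\begin{equation}\label{eq:main}
\Lay k\ \simeq\ \QT\big/\big(A^{2(k+2-2g)}-1\big),
\end{equation}
where $\QT$ is the quantum torus on $H_1(\Sigma)$. The exponent never vanishes for the sphere or the torus, and this accounts for the two positive results above. (For the sphere, $A^{2k+4}-1$ is the torsion found by Hoste and Przytycki \cite{HP} in $\Sk(S^1\times S^2)$.) For $g\geq2$ it vanishes exactly once, at $k=2g-2$. The consequences for gluing are drawn in theorem \ref{thm:gluing}. For generic $A$, the map \eqref{eq:naive} is an isomorphism for all $M_1$ and $M_2$ if and only if $g\leq 1$. In higher genus it is repaired by keeping $2g-2$ points on $\Sigma$, and by no smaller number.

Two known ideas enter the proof. Surface braid groups become Heisenberg groups when the half twist is made central (see \cite{BPS}), and this bounds $\Lay k$ from above. The bound from below uses a sum over the orientations of a diagram, weighted by their turning. Such sums go back to Baxter, Kelland and Wu \cite{BKW}, and appear in skein theory in \cite{Turaev,FG,NY}. The version needed here allows marked points and non-orientable surfaces. The exponent in \eqref{eq:main} is the obstruction to defining it on a closed surface.

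Section \ref{sec:category} introduces the category $\ctl$ and shows that its layers are spanned by braids. Section \ref{sec:statesum} constructs the state sum. Section \ref{sec:layers} proves \eqref{eq:main} and applies it to the modules over $\tl n$. Section \ref{sec:gluing} establishes the gluing formula and closes with the examples that show it is optimal. A few questions are collected in the last section.

\section{The Temperley-Lieb category of a surface}\label{sec:category}

This section fixes the definitions and gives an upper bound on the layers. Subsection \ref{sub:def} defines $\ctl$, subsection \ref{sub:diagrams} recalls how tangles in an interval bundle are drawn, and subsection \ref{sub:braids} reduces the layers to braids. Throughout, $R$ is a commutative ring, $A\in R$ is invertible and $\delta=-A^2-A^{-2}$. Surfaces are compact and connected unless they are given as covers.

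\subsection{Skein modules and layers}\label{sub:def}

Let $M$ be a compact oriented $3$-manifold. A \emph{marked point} is a point of $\partial M$ with a non-zero vector tangent to $\partial M$. For a finite set $P$ of marked points, $\Sk(M,P)$ is the $R$-module spanned by the isotopy classes of unoriented framed tangles with boundary $P$, modulo Kauffman's relations. A trivial loop is worth $\delta$, and a crossing equals $A$ times its first smoothing plus $A^{-1}$ times its second. The first smoothing merges the two regions swept by the upper strand when it turns counterclockwise. A positive full twist of the framing then multiplies a tangle by $-A^3$.

Let $\Sigma$ be an oriented surface. Choose a disc $U\subset\Sigma$ and, for each $n$, a row of $n$ marked points in $U$, with parallel vectors normal to the row.

\begin{Def}
The \emph{Temperley-Lieb category} $\ctl$ has the integers $n\geq0$ as objects. The module $\Hom(m,n)$ is the skein module of $\Sigma\times[0,1]$ with $m$ marked points at the bottom and $n$ at the top, and $fg$ is obtained by stacking $f$ above $g$. The algebra $\End(n)$ is denoted by $\tl n$.
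\end{Def}

Thus $\tl0$ is the skein algebra $\Sk(\Sigma)$, and $\Hom(m,n)=0$ unless $m$ and $n$ have the same parity. For $k\geq2$, let $u\in\Hom(k-2,k)$ be the small cup joining the last two points and $u^t$ the corresponding cap. Then $u^tu=\delta$, and one of the two half twists that exchange these points is
\begin{equation}\label{eq:sigma}
\sigma=A+A^{-1}uu^t .
\end{equation}

\begin{Def}
Let $\Id k\subset\tl k$ be the ideal spanned by the morphisms that factor through some object $j<k$. The $k$-th \emph{layer} is the algebra $\Lay k=\Lay k(\Sigma)=\tl k/\Id k$.
\end{Def}

\subsection{Diagrams}\label{sub:diagrams}

Let $F$ be a surface, possibly non-orientable, and let $M(F)$ be the interval bundle over $F$ with oriented total space. The ends of the fibres form the orientation cover $\pi:\widehat F\to F$. A point $p\in\widehat F$ thus determines an orientation of $F$ near $\pi(p)$, the one seen from outside $M(F)$ at $p$. If $F=\Sigma$ is oriented, then $M(F)=\Sigma\times[0,1]$ and $\widehat F$ consists of its top and bottom.

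Let $P\subset\widehat F$ be a set of marked points with distinct projections. Think of a framed tangle $T$ as a union of bands, and tilt its ends once and for all so that they project to short segments, the \emph{legs}, along which the bands lie flat. A generic $T$ projects to a diagram $D$ on $F$. Its bands differ from those lying flat along $D$ by half twists, whose total signed number is denoted by $w$.

Isotopies may be taken to fix the tilted ends. In general position they change $D$ by isotopies fixing the legs, by Reidemeister moves, and by one further move in which a strand crosses the fibre through a marked point $p$. Seen from outside at $p$, this strand passes \emph{under} the leg. The move exchanges the first two of the following diagrams, and the last two are the smoothings of the second:
\begin{equation*}
\begin{tikzpicture}[scale=0.75]
\draw[dashed] (0,0) circle (1);
\draw[thick] (0,0.35)--(0,-1);
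\draw[thick] (-1,0)..controls(-0.5,0)and(-0.6,0.75)..(0,0.75)..controls(0.6,0.75)and(0.5,0)..(1,0);
\fill (0,0.35) circle (2.5pt);
\node[left] at (-1,0) {$a$};\node[right] at (1,0) {$c$};\node[below] at (0,-1) {$b$};
\node at (0,-2) {$D_0$};
\begin{scope}[xshift=4cm]
\draw[dashed] (0,0) circle (1);
\draw[thick] (0,0.35)--(0,-1);
\draw[thick] (-1,0)--(-0.15,0) (0.15,0)--(1,0);
\fill (0,0.35) circle (2.5pt);
\node at (0,-2) {$D_\times$};
\end{scope}
\begin{scope}[xshift=8cm]
\draw[dashed] (0,0) circle (1);
\draw[thick] (0,0.35)..controls(0,0)..(1,0);
\draw[thick] (0,-1)..controls(0,-0.2)and(-0.2,0)..(-1,0);
\fill (0,0.35) circle (2.5pt);
\node at (0,-2) {$D_c$};
\end{scope}
\begin{scope}[xshift=12cm]
\draw[dashed] (0,0) circle (1);
\draw[thick] (0,0.35)..controls(0,0)..(-1,0);
\draw[thick] (0,-1)..controls(0,-0.2)and(0.2,0)..(1,0);
\fill (0,0.35) circle (2.5pt);
\node at (0,-2) {$D_a$};
\end{scope}
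\end{tikzpicture}
\end{equation*}
The integer $w$ changes only under the first Reidemeister move, which trades a curl for two half twists. On diagrams without crossings, the further move imposes the relation
\begin{equation}\label{eq:three}
D_0=A\,D_c+A^{-1}D_a .
\end{equation}
This is the simplest instance of the projection of an affine cell module onto a standard module of the regular Temperley-Lieb algebra \cite[section 4.1]{BSA}.

\subsection{Braids}\label{sub:braids}

A \emph{braid} is a loop in the space of $k$-element sets of marked points of $\Sigma$. It defines an invertible element $\beta\in\tl k$, and the sum of its trajectories is a class $[\beta]\in H_1(\Sigma)$.

\begin{Lem}\label{lem:span}
{\em (i)} If $j<k$, then $\Hom(j,k)$ is spanned by morphisms $\beta uf$ with $\beta$ a braid and $f\in\Hom(j,k-2)$.

\noindent{\em (ii)} If $k\geq1$, then $\tl k$ is spanned by $\Id k$ and the braids.
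\end{Lem}
\begin{proof}
Framings contribute only units and are ignored here. Move the bottom points to a disc disjoint from $U$, project to $\Sigma$ and smooth all crossings. It is enough to treat a diagram made of disjoint arcs and loops. Suppose that one of its arcs joins two top points. This arc can be raised into a collar of the top and then shrunk by a motion of the top points, so that the tangle has the form $\beta uf$. Such an arc always exists if $j<k$, which proves (i).

If $j=k$ and there is no such arc, all arcs go from bottom to top and can be made monotone. The tangle is then a product of a braid and of elements $L_\lambda$, each consisting of $k$ vertical strands and one horizontal simple loop $\lambda$. Choose an annulus with core $\lambda$ that contains exactly one marked point, and stack above $L_\lambda$ the motion carrying this point across $\lambda$. In the annulus, the resulting diagram is a radial arc that crosses $\lambda$ once. Both of its smoothings are single spiralling arcs. Undoing the motion expresses $L_\lambda$ as a combination of two braids. (On the annulus, this is the expression for the central loop given in \cite[appendix A]{BSA}.)
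\end{proof}

For each $x\in H_1(\Sigma)$, choose a braid of class $x$ and let $X^x$ be its image in $\Lay k$. We take $X^0=1$.

\begin{Lem}\label{lem:heis}
Let $k\geq2$. In $\Lay k$, every braid $\beta$ equals $X^{[\beta]}$ times a unit of $R$. The $X^x$ span $\Lay k$ and, for one of the two signs of the intersection form,
\begin{equation}\label{eq:comm}
X^xX^y=A^{2\,x\cdot y}\,X^yX^x .
\end{equation}
\end{Lem}
\begin{proof}
The configuration space of $k$ points is the complement of the discriminant in the symmetric power $\mathrm{Sym}^k\Sigma$, whose fundamental group is $H_1(\Sigma)$ for $k\geq2$. The meridians of the discriminant are the conjugates of $\sigma^{\pm1}$. A braid of class $0$ is therefore a product of such conjugates and of twists of the framing. By \eqref{eq:sigma}, these factors become the scalars $A^{\pm1}$ and $-A^{\pm3}$ in $\Lay k$. This gives the first statement and, with lemma \ref{lem:span}, the second.

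To compute the commutator, let the first marked point follow a loop of class $x$ and the second a loop of class $y$ transverse to it, each loop avoiding the initial positions of the other points. Moving the two points independently maps a square to the configuration space, except at finitely many collisions. The boundary of the square is the commutator. A small circle around a collision is a conjugate of $\sigma^{\pm2}$, with the sign of the corresponding intersection, and involves no twist of the framing.
\end{proof}

\section{The oriented state sum}\label{sec:statesum}

This section builds the linear map that will separate the elements $X^x$. Its target is defined in subsection \ref{sub:weights}, its invariance is checked in subsection \ref{sub:invariance}, and the properties to be used later are gathered in subsection \ref{sub:properties}. Here $F$ is a surface with \emph{non-empty boundary} and $P\subset \widehat F$ is as in subsection \ref{sub:diagrams}. To account for half twists, we use the ring $R_h=R[h]/(h^2+A^3)$, which is free of rank two over $R$.

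\subsection{The module of weights}\label{sub:weights}

Let $F^\circ$ be $F$ with a small open disc removed around each point of $\pi(P)$, and let $Y\to F^\circ$ be the circle bundle of co-oriented tangent lines. Denote by $\Ori$ the orientation local system of $F$, and also its pull-back to $Y$. If $F$ is oriented, then $\Ori=\mathbb Z$ and co-oriented curves are simply oriented curves.

A local orientation of $F$ gives a direction to any co-oriented curve, by the rule that the co-orientation points to the left. This direction is reversed together with the local orientation. The lift of a co-oriented curve to $Y$ is therefore a $1$-chain with coefficients in $\Ori$. For the same reason, the following classes of $H_1(Y;\Ori)$ are well defined:
\begin{itemize}
\item the class $t$ of a fibre, run counterclockwise;
\item for $p\in P$, the class $m_p$ of a counterclockwise circle around $\pi(p)$, lifted by a co-oriented line that is constant in a chart containing the removed disc.
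\end{itemize}
If $F$ is a closed surface $N$ minus an open disc, let $m_\infty$ be the analogous class around that disc.

\begin{Lem}\label{lem:homology}
The projection $H_1(Y;\Ori)\to H_1(F;\Ori)$ is onto, and its kernel $K$ is free abelian with basis $t$ and the $m_p$. If $F$ is a closed surface $N$ minus a disc, then
\begin{equation}\label{eq:PH}
m_\infty+\sum_{p\in P}m_p+\chi(N)\,t=0 .
\end{equation}
\end{Lem}
\begin{proof}
Both $F$ and $F^\circ$ have the homotopy type of a graph. The fibres of $Y$ are oriented by $\Ori$, so that the Gysin sequence reduces to $0\to\mathbb Zt\to H_1(Y;\Ori)\to H_1(F^\circ;\Ori)\to0$. The sequence of the pair $(F,F^\circ)$ reduces to $0\to\mathbb Z^P\to H_1(F^\circ;\Ori)\to H_1(F;\Ori)\to0$. The first statement follows.

For the second, take a vector field on $N$ whose only zero lies in the missing disc. Its index is $\chi(N)$. It defines a section of $Y$, which is a $2$-chain with coefficients in $\Ori$. Up to a global sign, the boundary of this chain represents the left side of \eqref{eq:PH}.
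\end{proof}

\begin{Def}
A \emph{state} of a diagram without crossings is a co-orientation of all its components such that, at every $p\in P$, the leg is directed towards $p$ in the local orientation determined by $p$.
\end{Def}

For instance, on $\Sigma\times[0,1]$ a state orients every arc from bottom to top and every loop arbitrarily. The lifts of all states of all diagrams have the same boundary. Let $\mathcal C$ be the set of $1$-chains of $Y$ with this boundary, modulo boundaries of $2$-chains, and let $\xi(s)\in\mathcal C$ be the class of the state $s$. Unless it is empty, $\mathcal C$ is a torsor under $H_1(Y;\Ori)$.

\begin{Def}
The \emph{module of weights} $\W$ is the $R_h$-module generated by symbols $[\xi]$, $\xi\in\mathcal C$, with the relations
\begin{equation}\label{eq:weights}
[\xi+t]=-A^2[\xi],\qquad [\xi+m_p]=A[\xi]\quad\text{for all }p\in P .
\end{equation}
For a diagram $D$ without crossings, set $\Phi(D)=\sum_s[\xi(s)]$, the sum running over its states.
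\end{Def}

By lemma \ref{lem:homology}, $\W=\bigoplus_{z\in\mathcal C/K}\W_z$, where each $\W_z$ is free of rank one over $R_h$ and is generated by any $[\xi]$ with $\xi\in z$. The index set $\mathcal C/K$ is a torsor under $H_1(F;\Ori)$.

\subsection{Invariance}\label{sub:invariance}

Let $T$ be a tangle with diagram $D$ and $w$ half twists. Expand $D$ by smoothing its crossings, apply $\Phi$ to each term and multiply by $h^w$. Call the result $\Phi(T)$.

\begin{Prop}\label{prop:invariance}
This rule defines an $R$-linear map $\Phi:\Sk(M(F),P)\to\W$.
\end{Prop}
\begin{proof}
Isotopic states have homologous lifts. The two states of a trivial loop lift to $t$ and $-t$, and together contribute the factor $-A^2-A^{-2}=\delta$. Kauffman's usual argument then gives invariance under the second and third Reidemeister moves, while the factor $h^w$ compensates for the first. It remains to check \eqref{eq:three}.

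Use the local orientation determined by $p$, as in the picture, and fix a co-orientation outside the dashed disc. Since the leg is directed towards $p$, this co-orientation can extend to a state only if exactly one of $a,b,c$ is an exit from the disc. We compare the three diagrams in each case. Note that the oriented smoothing of a crossing does not change the class of a lift, because it introduces one left and one right quarter turn.

If the exit is $c$, the co-orientation extends to $D_0$ and $D_a$ only, and $D_a$ is the oriented smoothing of $D_\times$. The strand from $a$ to $c$ runs below $p$ on the page in $D_\times$, and above it in $D_0$. Hence $\xi(D_a)=\xi(D_0)+m_p$ and $A^{-1}[\xi(D_a)]=[\xi(D_0)]$.

If the exit is $a$, the co-orientation extends to $D_0$ and $D_c$ only. The same argument, with the strand reversed, gives $\xi(D_c)=\xi(D_0)-m_p$ and $A[\xi(D_c)]=[\xi(D_0)]$.

If the exit is $b$, the co-orientation extends to $D_a$ and $D_c$ only. Both arcs of $D_a$ make a left quarter turn, and both arcs of $D_c$ a right one. Hence $\xi(D_a)=\xi(D_c)+t$ and
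$$A[\xi(D_c)]+A^{-1}[\xi(D_a)]=(A-A^{-1}A^2)[\xi(D_c)]=0 .$$
Summing over the co-orientations outside the disc gives \eqref{eq:three}.
\end{proof}

\subsection{Braids, cups and the missing disc}\label{sub:properties}

A braid $\beta$ of the points $P$ in $\widehat F$ acts on tangles by the addition of a collar. Since $\Ori$ is trivialised on $\widehat F$, the projection induces a map $\pi_*:H_1(\widehat F;\mathbb Z)\to H_1(F;\Ori)$.

\begin{Prop}\label{prop:properties}
{\em (i)} For each braid $\beta$ there is an automorphism $\rho$ of $\W$ such that $\Phi(\beta T)=\rho\,\Phi(T)$ for all $T$, and $\rho(\W_z)=\W_{z+\pi_*[\beta]}$ for all $z$.

\noindent{\em (ii)} Let two marked points be joined by a segment of $\widehat F$ whose projection is embedded and avoids the other points of $\pi(P)$. Then $\Phi$ vanishes on every tangle that contains the small cup along this segment.

\noindent{\em (iii)} Let $F$ be a closed surface $N$ minus a disc, and set
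\begin{equation}\label{eq:kappa}
\kappa=A^{|P|}(-A^2)^{\chi(N)} .
\end{equation}
Sliding a strand of a diagram across the missing disc multiplies the weight of each state of each smoothing by $\kappa$ or $\kappa^{-1}$.
\end{Prop}
\begin{proof}
(i) By general position, the projections of the moving points stay distinct. Their motion extends to an isotopy of $F$, which ends with a diffeomorphism $\psi$ permuting the legs and the small discs. The isotopy lifts to $M(F)$, and $\beta T$ is isotopic to the image of $T$, whose diagram is $\psi(D)$. The map $\psi$ carries states to states. It acts on $\mathcal C$, fixes $t$ and permutes the $m_p$, and thus induces an automorphism $\rho$ of $\W$. Finally, every leg is directed towards its marked point. The chain swept out by a state during the isotopy therefore shows that, in $F$, the state and its image differ by the trajectories of the marked points, that is, by $\pi_*[\beta]$.

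(ii) The rest of the tangle can be pushed off the fibres over the segment. The cup is then an isolated arc of the diagram, with the same local orientation at its two ends. It cannot be directed towards both of them, and no smoothing has a state.

(iii) The class of a state changes by $\pm m_\infty$. The claim follows from \eqref{eq:PH} and \eqref{eq:weights}.
\end{proof}

\section{The layers and their modules}\label{sec:layers}

The two bounds are now put together. Subsection \ref{sub:main} identifies the layers, and subsection \ref{sub:modules} derives the consequences for the algebras $\tl n$.

\subsection{The structure of the layers}\label{sub:main}

Let $x_1,\dots,x_r$ be a basis of $H_1(\Sigma)$. The \emph{quantum torus} $\QT$ is the $R$-algebra generated by invertible elements $X_1,\dots,X_r$ with the relations $X_iX_j=A^{2\,x_i\cdot x_j}X_jX_i$. The ordered monomials form a basis of it.

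\begin{Thm}\label{thm:main}
Let $k\geq2$. If $\Sigma$ has non-empty boundary, then $\Lay k\simeq\QT$. If $\Sigma$ is closed of genus $g$, then
$$\Lay k\simeq\QT\big/\big(A^{2(k+2-2g)}-1\big).$$
\end{Thm}
\begin{proof}
By lemma \ref{lem:heis}, $X_i\mapsto X^{x_i}$ defines a surjection $\QT\to\Lay k$ that sends the ordered monomials to the $X^x$, up to units. It remains to find the linear relations among the $X^x$. Move the bottom points to a disc disjoint from $U$ along $k$ parallel paths. The identity is then drawn as $k$ disjoint arcs, a diagram with a single state. We proceed in three steps.

\medskip
\noindent{\itshape If $\partial\Sigma\neq\emptyset$, the $X^x$ are linearly independent.} Take $F=\Sigma$. The ideal $\Id k$ is spanned by elements $\beta uf$ by lemma \ref{lem:span}, and $\Phi$ vanishes on them by parts (i) and (ii) of proposition \ref{prop:properties}. So $\Phi$ descends to $\Lay k$. The element $\Phi(1)$ generates a summand $\W_{z_0}$, and therefore $\Phi(X^x)$ generates $\W_{z_0+x}$. These summands are free and pairwise distinct.

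\medskip
For the other two steps $\Sigma$ is closed, and $F$ is $\Sigma$ minus a disc. As $|P|=2k$, equation \eqref{eq:kappa} gives $\kappa=A^{2(k+2-2g)}$.

\medskip
\noindent{\itshape The scalar $\kappa$ equals $1$ in $\Lay k(\Sigma)$.} Let $D$ be the diagram of the identity, and let $D'$ be a diagram without crossings obtained by sliding one of its arcs across the missing disc. Both are braids of $F$. They have the same class, because $\partial F$ is null-homologous in $F$. By lemma \ref{lem:heis}, $D'=cD$ in $\Lay k(F)$ for some $c\in R$. Applying $\Phi$ and proposition \ref{prop:properties} (iii) gives $c=\kappa^{\pm1}$. This relation persists under the map $\Lay k(F)\to\Lay k(\Sigma)$. But $D$ and $D'$ are isotopic in $\Sigma$, and $D$ is invertible.

\medskip
\noindent{\itshape The $X^x$ are linearly independent over $R/(\kappa-1)$.} Tangles, braids and skein relations in $\Sigma\times[0,1]$ can all be pushed into $F\times[0,1]$. Two ways of doing so for a tangle differ by slides across the missing disc. By proposition \ref{prop:properties} (iii), $\Phi$ thus induces a map $\tl k\to\W/(\kappa-1)\W$. As in the first step, it vanishes on $\Id k$ and sends $X^x$ to a generator of $\W_{z_0+x}/(\kappa-1)\W_{z_0+x}$. The coefficients of any relation among the $X^x$ therefore lie in $(\kappa-1)R_h\cap R=(\kappa-1)R$.
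\end{proof}

\subsection{Generating objects and irreducible modules}\label{sub:modules}

From now on $\Sigma$ is closed of genus $g$ and $R=\kk$ is a field. The parameter $A$ is called \emph{generic} if it is not a root of unity. In that case $\delta\neq0$ and, for $k\geq2$,
\begin{equation}\label{eq:generic}
\Lay k\simeq\begin{cases}\QT,&\text{if }k=2g-2,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}

Say that $k$ \emph{factors through} $n$ if $1_k=\sum_ia_ib_i$ for some $a_i\in\Hom(n,k)$ and $b_i\in\Hom(k,n)$. This relation is transitive. If $\delta\neq 0$, the identity $u^tu=\delta$ shows that $k$ factors through $k+2$. The object $n$ is \emph{generating} if all objects of its parity factor through it. Equivalently, $\tl n$ is Morita equivalent, through evaluation at $n$, to the part of $\ctl$ of that parity.

\begin{Coro}\label{cor:generating}
If $A$ is generic, every odd $n$ is generating, and an even $n$ is generating if and only if $n\geq2g-2$. In particular the empty object is generating if and only if $g\leq1$. If $A$ is a root of unity, no even $n$ is generating.
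\end{Coro}
\begin{proof}
If $k>n$ factors through $n$, then $1_k\in\Id k$ and $\Lay k=0$. Conversely, if $\delta\neq0$ and $\Lay k=0$, then $k$ factors through $k-2$. For generic $A$, the object $n$ is thus generating exactly when $\Lay k=0$ for all $k>n$ of its parity, and \eqref{eq:generic} concludes. If $A$ is a root of unity, $A^{2(k+2-2g)}=1$ for infinitely many even $k$, and the corresponding layers are non-zero.
\end{proof}

Assume $\delta\neq0$ and let $n=k+2j$. The idempotent $e_k=\delta^{-j}u^j(u^t)^j\in\tl n$, made of $j$ cups and $j$ caps, satisfies $e_k\tl ne_k\simeq\tl k$. The ideal it generates is spanned by the morphisms that pass through the object $k$.

\begin{Coro}\label{cor:modules}
{\em (i)} Let $\delta\neq0$. The irreducible $\tl n$-modules annihilated by $e_0$ ($n$ even) or $e_1$ ($n$ odd) are classified by the pairs $(k,\V)$, where $2\leq k\leq n$, $k\equiv n\bmod2$, $A^{2(k+2-2g)}=1$ and $\V$ is an irreducible $\QT$-module.

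\noindent{\em (ii)} Let $A$ be generic, $g\geq2$ and $n$ even. The quotient $\tl n/\langle e_0\rangle$ is zero if $n<2g-2$, and is Morita equivalent to $\QT$ otherwise.
\end{Coro}
\begin{proof}
For an idempotent $e$ of an algebra $E$, the map $\mathsf L\mapsto e\mathsf L$ is a bijection between the irreducible $E$-modules with $e\mathsf L\neq0$ and the irreducible $eEe$-modules \cite[section 6.2]{Green}. Given an irreducible $\tl n$-module $\mathsf L$ with $e_k\mathsf L\neq0$, the integer $k$ is the smallest with this property exactly when $\Id k$ annihilates $e_k\mathsf L$. Theorem \ref{thm:main} then gives (i).

For (ii), put $k=2g-2$. By \eqref{eq:generic} all even $j<k$ factor through $0$. This settles the case $n<k$, and shows that $\Id k=\langle e_0\rangle$ in $\tl k$. If $n\geq k$, corollary \ref{cor:generating} gives $\langle e_k\rangle=\tl n$. The image of $e_k$ is then a full idempotent of the quotient, with corner algebra $\Lay k\simeq\QT$.
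\end{proof}

\section{Gluing along a closed surface}\label{sec:gluing}

This section returns to the question raised in the introduction. Subsection \ref{sub:formula} gives the gluing formula and the cokernel of \eqref{eq:naive}. Subsection \ref{sub:examples} uses the state sum on non-orientable surfaces to show that this cokernel can be non-zero. The parameter $A$ is generic throughout.

\subsection{The gluing formula}\label{sub:formula}

Let $M=M_1\cup_\Sigma M_2$ be a compact oriented $3$-manifold. Let $\Sk_i(n)$ be the skein module of $M_i$ with $n$ marked points on $\Sigma$ and none elsewhere. It vanishes for odd $n$. The family $\Sk_1$ is a left module over $\ctl$ and $\Sk_2$ is a right one. We use the following form of excision (see \cite{Walker} and \cite[section 2]{GJS}): \emph{the union of tangles identifies $\Sk(M)$ with the quotient of $\bigoplus_k\Sk_2(k)\otimes_\kk\Sk_1(k)$ by the relations}
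\begin{equation}\label{eq:coend}
yf\otimes x=y\otimes fx,\qquad y\in\Sk_2(k'),\quad f\in\Hom(k,k'),\quad x\in\Sk_1(k).
\end{equation}
In particular there is a map
$$\gamma_n:\ \Sk_2(n)\otimes_{\tl n}\Sk_1(n)\longrightarrow\Sk(M)$$
for each even $n$. If $g\geq2$ and $k=2g-2$, the quotients $\overline\Sk_1=\Sk_1(k)/\Id k\Sk_1(k)$ and $\overline\Sk_2=\Sk_2(k)/\Sk_2(k)\Id k$ are modules over $\Lay k\simeq\QT$.

\begin{Thm}\label{thm:gluing}
Let $A$ be generic, $\Sigma$ closed of genus $g$, and $n\geq0$ even.
\begin{itemize}
\item[(1)] If $n\geq2g-2$, then $\gamma_n$ is an isomorphism.
\item[(2)] If $n<2g-2$, then $\coker\gamma_n\simeq\overline\Sk_2\otimes_\QT\overline\Sk_1$.
\item[(3)] For every $g\geq2$ there are $M_1$ and $M_2$ for which this cokernel is non-zero. The manifold $M$ is closed if $g$ is odd, and is bounded by two tori if $g$ is even.
\end{itemize}
Thus $\gamma_n$ is an isomorphism for all $M_1$ and $M_2$ if and only if $n\geq2g-2$.
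\end{Thm}
\begin{proof}[Proof of (1) and (2)]
For (1), use corollary \ref{cor:generating} to write $1_k=\sum_ia_ib_i$ through $n$ for each even $k$, with the trivial choice for $k=n$. Send $y\otimes x\in\Sk_2(k)\otimes\Sk_1(k)$ to $\sum_iya_i\otimes b_ix$. If $f\in\Hom(k,k')$ and $1_{k'}=\sum_ja'_jb'_j$, then $b'_jfa_i\in\tl n$ and
$$\sum_iyfa_i\otimes b_ix=\sum_{i,j}ya'_j(b'_jfa_i)\otimes b_ix=\sum_jya'_j\otimes b'_jfx .$$
The map therefore respects \eqref{eq:coend}, and it is inverse to $\gamma_n$.

For (2), put $k=2g-2$. The even objects $j<k$ all factor through one another, so that the maps $\gamma_j$, $j<k$, have a common image. By \eqref{eq:coend} this image contains $\gamma_k(\Sk_2(k)\Id k\otimes\Sk_1(k))$. Conversely, for $y\in\Sk_2(0)$ and $x\in\Sk_1(0)$,
$$\gamma_0(y\otimes x)=\delta^{1-g}\,\gamma_k\big(y(u^t)^{g-1}e_0\otimes u^{g-1}x\big),$$
and $e_0\in\Id k$. The two subspaces are thus equal. Since $\gamma_k$ is an isomorphism, the quotient of $\Sk(M)$ by them is $\overline\Sk_2\otimes_{\Lay k}\overline\Sk_1$.
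\end{proof}

\subsection{Examples}\label{sub:examples}

It remains to prove part (3). All the modules involved commute with extensions of the field, and we may assume that $\kk$ contains a square root of $-A^3$. We specialise $h$ to it, so that the $\W_z$ become lines over $\kk$.

Let $g\geq2$ and $k=2g-2$. Let $N$ be the closed non-orientable surface with $\chi(N)=1-g$. The boundary of the twisted interval bundle $M(N)$ is the surface $\Sigma=\widehat N$ of genus $g$. Choose a one-sided simple closed curve $\lambda$ in the zero section $N$, and choose $U\subset\Sigma$ so that it projects injectively and away from $\lambda$. Set
$$B=\begin{cases}M(N),&\text{if $g$ is odd,}\\ M(N)\text{ minus an open tubular neighbourhood of }\lambda,&\text{if $g$ is even.}\end{cases}$$
Let $L$ be the kernel of $\pi_*:H_1(\Sigma)\to H_1(N;\Ori)$. Over $\mathbb Q$ it is the fixed space of the deck involution. This involution changes the sign of the intersection form, so that both of its eigenspaces are isotropic. Hence $L\otimes\mathbb Q$ is a Lagrangian subspace.

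\begin{Prop}\label{prop:quotient}
The $\QT$-module $\Sk(B,k)/\Id k\Sk(B,k)$ has a quotient $\V$ with a basis $\{v_z,\ z\in H_1(\Sigma)/L\}$ such that $X^xv_z\in\kk^\times v_{z+x}$ for all $x$ and $z$.
\end{Prop}
\begin{proof}
Choose a point $o\in\lambda$, and let $F$ be $N$ minus an arbitrarily small disc around $o$. The inclusion induces an isomorphism $H_1(F;\Ori)\simeq H_1(N;\Ori)$. A generic tangle $T\subset B$ misses the fibre over $o$, and so $\Phi(T)$ is defined. Equation \eqref{eq:kappa} gives
$$\kappa=A^{2g-2}(-A^2)^{1-g}=(-1)^{g-1}.$$
If $g$ is odd, proposition \ref{prop:properties} (iii) shows that $\Phi'=\Phi$ is well defined on $\Sk(B,k)$.

If $g$ is even, $\Phi(T)$ changes sign whenever $T$ crosses the fibre over $o$, and we correct for this. Start with one half of that fibre, and carry it once along $\lambda$. Since $\lambda$ is one-sided, it returns as the other half. It sweeps out a rectangle $Z$ whose boundary consists of $\lambda$, the whole fibre over $o$, and an arc of $\Sigma$ that avoids the marked points. During an isotopy of $T$ in $B$, the parity of $|T\cap Z|$ changes precisely when $T$ crosses the fibre. Skein relations can be taken in small balls disjoint from $Z$. Hence $\Phi'(T)=(-1)^{|T\cap Z|}\Phi(T)$ is well defined on $\Sk(B,k)$.

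In both cases a braid of $\Sigma$ can be moved into $\widehat F$. Proposition \ref{prop:properties} (i) then gives $\Phi'(\beta T)=\pm\rho\,\Phi'(T)$, with a sign that does not depend on $T$. Together with part (ii) and lemma \ref{lem:span} (i), this shows that $\Phi'$ vanishes on $\Id k\Sk(B,k)$.

Now take $g-1$ fibres of $M(F)$ and tilt them slightly. Their diagram consists of $g-1$ short arcs, each with opposite local orientations at its two ends, and it has exactly one state. An isotopy of $F$ brings the $k$ endpoints to the standard row in $U$ without changing the number of states, and a small vertical push makes the tangle miss $\lambda$. We obtain a tangle $T_0\subset B$ such that $\Phi'(T_0)$ spans a line $\W_{z_0}$. Let $\V$ be the sum of the lines $\W_{z_0+\pi_*x}$, $x\in H_1(\Sigma)$, and compose $\Phi'$ with the projection of $\W$ onto $\V$ along the other lines. This projection commutes with every $\rho$. The composite is onto, as the $\beta T_0$ reach all the lines of $\V$. Its kernel contains $\Id k\Sk(B,k)$ and is stable under braids, so it is a submodule by lemma \ref{lem:span} (ii). The $X^x$ permute the lines of $\V$ as stated.
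\end{proof}

\begin{proof}[Proof of theorem \ref{thm:gluing} (3)]
Let $M_1$ and $M_2$ be two copies of $B$, glued along $\Sigma$ by an orientation-reversing homeomorphism. Let $L_1,L_2\subset H_1(\Sigma)$ be the two resulting sublattices. The mapping class group surjects onto $\mathrm{Sp}(2g,\mathbb Z)$, which acts transitively on rational Lagrangian subspaces. The gluing can therefore be chosen so that $L_1\cap L_2=0$.

Proposition \ref{prop:quotient} provides a quotient $\V_1$ of $\overline\Sk_1$ and, with $\Sigma\times[0,1]$ turned upside down, a quotient $\V_2$ of $\overline\Sk_2$. Let $\QT_1\subset\QT$ be the subalgebra spanned by the $X^x$, $x\in L_1$. It preserves the line $\kk v_0\subset \V_1$, and comparing bases gives $\V_1\simeq\QT\otimes_{\QT_1}\kk v_0$. The group $L_1$ acts freely on $H_1(\Sigma)/L_2$, so that $\V_2$ is a free $\QT_1$-module, with one generator for each orbit. It follows that
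$$\dim\big(\V_2\otimes_\QT\V_1\big)=\dim\big(\V_2\otimes_{\QT_1}\kk v_0\big)=[H_1(\Sigma):L_1+L_2]\geq1 .$$
This space is a quotient of $\overline\Sk_2\otimes_\QT\overline\Sk_1$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The layers of the Temperley-Lieb category with at least two through lines have been determined for every oriented surface and every ring of coefficients. They are quantum tori. On a closed surface they are subject to a single relation, which balances the number of through lines against the Euler characteristic. At a generic parameter this leaves one layer in each genus $g\geq2$, and its modules are invisible to the skein algebra. The examples show that they are not a formal artefact. They occur in the skein modules of $3$-manifolds, where they produce skeins that cannot be written in terms of links disjoint from a separating surface.

Several points are not settled here. The layers $\Lay0$ and $\Lay1$ are the full algebras $\Sk(\Sigma)$ and $\tl1$, on which our method gives no new information. The cokernel of $\gamma_0$ has been computed, but not its kernel. The examples of even genus have torus boundary, owing to the sign $\kappa=-1$, and closed ones are still to be found. Finally, one may ask for the analogue of theorem \ref{thm:main} for skein categories of higher rank, where the number of through lines has to be replaced by a dominant weight.

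\end{document}
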